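\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\N{\mathbb{N}}
\def\p{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\dd{\,\mathrm{d}}
\def\Fb{\overline F}
\def\Hb{\overline H}
\def\eps{\varepsilon}
\def\lest{\le_{\rm st}}
\DeclareMathOperator*{\essinf}{ess\text{-}inf}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Necessary and sufficient conditions for stochastic dominance in sharing infinite-mean risks}
\author{Claude}
\date{Autonomous unpublished manuscript}
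\maketitle

\begin{abstract}
In this paper, we determine when independent losses $X_1,\dots,X_n\ge0$ can be reallocated so that every agent's loss becomes strictly smaller in usual stochastic order. All sharing rules are admitted, and the losses may have different distributions. Under a mild local condition on the densities, which cannot be dropped, such a rule exists if and only if
$$\liminf_{t\to\infty}\frac1t\sum_{i<j}\E[\min(X_i,t)]\,\E[\min(X_j,t)]>0.$$
For power tails, this says that the two smallest tail indices add up to at most 1. We then prove converses to the known theorems on the harm done by linear sharing. Any non-degenerate distribution on the real line whose linear combinations increase stochastically with diversification has the right tail of an inverted concave distribution, up to asymptotic equivalence. If that tail is of order $1/x$, the total penalty for diversifying is an explicit multiple of the entropy of the weights, and the multiple vanishes only for Cauchy distributions.

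\textbf{Keywords}: infinite mean; risk sharing; usual stochastic order; majorization order; network flows.

\textbf{MSC2020}: 60E15; 60E05; 91G05.
\end{abstract}

\section{Introduction}

The pooling of losses is the basic operation of insurance. When the losses have finite means, pooling can reduce variability \citep[see, e.g.,][]{DD12}, but the expected total is fixed. It is then impossible to make one participant's loss stochastically smaller while keeping all the others no larger, and the reverse is equally impossible. Here $X$ is smaller than $Y$ in \emph{usual stochastic order}, written $X\lest Y$, if $\p(X>t)\le\p(Y>t)$ for every real $t$.

With infinite means this obstruction disappears, and most of the literature concerns the harmful direction. \cite{Ibr05} found that independent and identically distributed (iid) positive stable losses satisfy
\begin{equation}\label{SD}
\sum_{i=1}^n\eta_iX_i\lest\sum_{i=1}^n\theta_iX_i\quad\text{whenever }\overline\theta,\overline\eta\in\R_+^n\text{ and }\overline\theta\preceq\overline\eta,\tag{SD}
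\end{equation}
where $\preceq$ is majorization order. A special case is
\begin{equation}\label{SD*}
\Big(\sum_{i=1}^n\theta_i\Big)X_1\lest\sum_{i=1}^n\theta_iX_i\quad\text{for all }\overline\theta\in\R_+^n.\tag{SD*}
\end{equation}
\cite{CEW25} proved \eqref{SD*} for infinite-mean Pareto losses. Wider sufficient conditions are due to \cite{ALO25}, \cite{Mul25}, \cite{Vin25} and \cite{CS26}. Relation \eqref{SD} was obtained for Pareto losses by \cite{CHWZ25} and for all inverted concave distributions by \cite{CHSZ25}. \cite{MCL26} found similar penalties for dependent losses and for conditional mean risk sharing.

These results raise two questions. The first is whether the harm is caused by the losses or by the rules considered. Rules beyond the linear ones were studied for infinite-mean losses by \cite{BC26}. The work closest to ours is the preprint \cite{OPA26}. It shows that, for a class of distributions containing the Pareto distributions with tail index at most $1/2$, everybody gains in usual stochastic order from an arrangement in which one agent pays the whole loss. This phenomenon and the exponent $1/2$ are due to that paper, and we claim no priority for iid Pareto losses. Our aim is to decide, for given losses, whether \emph{any} rule helps.

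The second question was posed by \cite{CHSZ25}: to what extent is inverted concavity necessary for \eqref{SD}? Converses are known for compound Poisson sums \citep{CHSZ25}, compound binomial sums \citep{ZZSH25} and L\'evy processes \citep{LM26}. They require the relation to hold throughout a family of distributions, for instance at all time horizons, and do not apply to a single given distribution.

The main results are as follows.
\begin{itemize}
\item For independent losses with regular densities, we give a necessary and sufficient condition for the existence of a rule that benefits all agents (Theorem \ref{thm:main}). The condition involves only the order of magnitude of the tails. It covers unequal distributions and cases where no arrangement with a single payer works, and the rule can be chosen deterministic. The proof converts the problem into sending a flow to infinity in a network. The method also gives thresholds under Clayton and Gaussian dependence.
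\item Without any assumption on the support or smoothness, we show that the right tails compatible with \eqref{SD} are, up to asymptotic equivalence, exactly the inverted concave ones. A similar converse holds for \eqref{SD*}, which in particular forces $x\p(X_1>x)$ to have a positive, possibly infinite, limit (Theorem \ref{thm:tail}). When the limit is finite, we compute the total diversification penalty (Theorem \ref{thm:entropy}).
\end{itemize}

Section \ref{sec:2} treats arbitrary allocations of independent losses, and Section \ref{sec:3} turns to dependent losses. Section \ref{sec:4} contains the converses for linear combinations. Section \ref{sec:5} lists what remains open.

\subsection*{Notation}
Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\R_+=[0,\infty)$ and $[n]=\{1,\dots,n\}$, where $n\ge2$. We write $x\wedge y=\min(x,y)$, $x^\pm=\max(\pm x,0)$ and $\Fb=1-F$. Monotonicity is meant in the weak sense. The notation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$. Finally, $\overline\theta\preceq\overline\eta$ means that $\overline\theta=(\theta_1,\dots,\theta_n)$ is a convex combination of permutations of $\overline\eta=(\eta_1,\dots,\eta_n)$.

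\section{Stochastic dominance and arbitrary allocations}\label{sec:2}

\subsection{Beneficial allocations}

Agent $i\in[n]$ faces a loss $X_i\ge0$ with distribution $F_i$, and $S=X_1+\dots+X_n$.

\begin{definition}
An \emph{allocation} is a random vector $(Y_1,\dots,Y_n)$ with $Y_1+\dots+Y_n=S$ almost surely. It may take negative values and may use additional randomness. It is \emph{deterministic} if it is a Borel function of $(X_1,\dots,X_n)$. It is \emph{beneficial} if $Y_i\lest X_i$ for all $i$, and the distributions of $Y_i$ and $X_i$ differ for at least one $i$.
\end{definition}

Thus a beneficial allocation increases no agent's Value-at-Risk at any level. We start with a bound on the total gain, valid under any dependence. For $x_1,\dots,x_n\ge0$ and $t>0$,
\begin{equation}\label{eq:basic}
0\le\sum_i(x_i\wedge t)-\Big(\sum_ix_i\Big)\wedge t\le\frac1t\sum_{i<j}(x_i\wedge t)(x_j\wedge t).
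\end{equation}
Indeed, with $u_i=(x_i\wedge t)/t$, we have $(\sum_iu_i)\wedge1\ge1-\prod_i(1-u_i)\ge\sum_iu_i-\sum_{i<j}u_iu_j$.

\begin{proposition}\label{prop:bound}
Every allocation with $Y_i\lest X_i$ for all $i$ satisfies
$$\sum_{i=1}^n\int_\R\big(\p(X_i>s)-\p(Y_i>s)\big)\dd s\le\kappa:=\liminf_{t\to\infty}\frac1t\sum_{i<j}\E[(X_i\wedge t)(X_j\wedge t)].$$
In particular, there is no beneficial allocation if $\kappa=0$.
\end{proposition}
\begin{proof}
Put $N=\sum_iY_i^-$. Then $\sum_i(Y_i^+\wedge t)\ge(S+N)\wedge t=S\wedge t+N\wedge(t-S)^+$. Taking expectations gives
$$\sum_i\int_0^t\big(\p(X_i>s)-\p(Y_i>s)\big)\dd s+\E[N\wedge(t-S)^+]\le\sum_i\E[X_i\wedge t]-\E[S\wedge t].$$
Bound the right side by \eqref{eq:basic} and use monotone convergence on the left. This gives the claim, since $\E[N]$ is the contribution of $s<0$ to the integrals in the statement. If $\kappa=0$, the integrands vanish because they are non-negative and right-continuous.
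\end{proof}

\subsection{Regular distributions}

For a converse we must exclude distributions whose mass is concentrated in narrow spikes. Let $I_k=[2^k,2^{k+1})$ for $k\in\N_0$.

\begin{definition}
Let $X\ge0$ be unbounded with distribution $F$. Let $f$ be the density of the absolutely continuous part of $F$, and put $q_k=2^k\essinf_{I_k}f$. We call $F$ \emph{regular} if there is a constant $K$ such that
\begin{equation}\label{eq:reg}
\p(X\in I_k)\le K(q_{k-1}+q_k+q_{k+1})\quad\text{for all large }k.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:reg}
Let $F$ be a distribution on $\R_+$ with unbounded support that has a density $f$ on some half-line $(x_0,\infty)$. If $x^\gamma f(x)$ is eventually monotone for some $\gamma\in\R$, or if $f$ is regularly varying, then $F$ is regular.
\end{proposition}
\begin{proof}
Let $k$ be large and $x\in I_k$. If $x^\gamma f(x)$ is eventually decreasing, then $f(x)\le4^{|\gamma|}f(y)$ for all $y\in I_{k-1}$. If it is eventually increasing, the same holds for $y\in I_{k+1}$. If $f$ is regularly varying, then $f(x)/f(y)$ is uniformly bounded for $y\in I_k$, by the uniform convergence theorem. In each case, integrate over $x\in I_k$.
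\end{proof}

Hence all unbounded distributions with an eventually decreasing density are regular, whether their tails are heavy or light. Taking $\gamma=2$ shows that all non-degenerate inverted concave distributions (see Section \ref{sec:4}) are regular too.

\subsection{Main result}

Suppose that agent $j$ takes over a little of agent $i$'s loss when $X_i\in I_k$ and $X_j\in I_l$. This lowers the tail function of $i$ on $I_k$ and raises that of $j$ on $I_l$. The damage to $j$ can be repaired by another transfer, and so on. If the damage can be passed on indefinitely, only the first gain remains. The next two lemmas make this precise.

Assume for now that $(X_1,\dots,X_n)$ has a density, and let $p_{ij}$ be the density of $(X_i,X_j)$. On the vertex set $V=[n]\times\N_0$ define symmetric capacities by
$$c\big((i,k),(j,l)\big)=2^{k+l}(2^k\wedge2^l)\essinf_{I_k\times I_l}p_{ij}\quad\text{for }i\ne j,$$
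and let the capacity be zero for $i=j$. For $v=(i,k)$ we have $\sum_wc(v,w)\le n2^k<\infty$. A \emph{flow} is a function $\varphi$ on $V\times V$ with $\varphi(v,w)=-\varphi(w,v)$ and $|\varphi|\le c$. Write
$$\dv\varphi(v)=\sum_{w}\varphi(v,w),\qquad \mathrm{cut}(A)=\sum_{v\in A,\,w\notin A}c(v,w).$$
Fix a continuously differentiable probability density $\beta$ with compact support in $(1,2)$, and let $\beta_k(x)=2^{-k}\beta(2^{-k}x)$.

\begin{lemma}\label{lem:alloc}
There is $\eps>0$ such that, for each flow $\varphi$, some non-negative deterministic allocation satisfies
\begin{equation}\label{eq:tails}
\p(Y_i>t)=\p(X_i>t)-\eps\sum_{k\ge0}\dv\varphi(i,k)\,\beta_k(t),\qquad i\in[n],\ t\in\R.
\end{equation}
\end{lemma}
\begin{proof}
Fix $i<j$ and consider the locally finite sum
$$J(x,y)=\sum_{k,l\ge0}\varphi\big((i,k),(j,l)\big)\beta_k(x)\beta_l(y).$$
Its terms have disjoint supports. With $C=2\|\beta\|_\infty\|\beta'\|_\infty$, we have almost everywhere on $I_k\times I_l$
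$$|\partial_xJ-\partial_yJ|\le\frac{C\,c((i,k),(j,l))}{2^{k+l}(2^k\wedge2^l)}\le Cp_{ij}.$$
Therefore $g=p_{ij}+(\partial_xJ-\partial_yJ)/C$ is non-negative. On the line $x+y=s$, the function $\partial_xJ-\partial_yJ$ is the derivative of the compactly supported function $x\mapsto J(x,s-x)$, so it integrates to zero. Thus $g$ is the density of a non-negative pair $(Z_i,Z_j)$ whose sum is distributed as $X_i+X_j$. We may integrate term by term, since the series is dominated by $Cp_{ij}$. This gives
$$\p(Z_i>t)=\p(X_i>t)-\frac1C\sum_{k,l}\varphi\big((i,k),(j,l)\big)\beta_k(t).$$
By antisymmetry of $\varphi$, the same formula holds with $i$ and $j$ exchanged.

Now choose the pair $i<j$ uniformly at random. Replace $(X_i,X_j)$ by a draw from the conditional distribution of $(Z_i,Z_j)$ given that its sum equals $X_i+X_j$, and leave the other losses unchanged. The resulting non-negative allocation $Y'$ satisfies \eqref{eq:tails} with $1/\eps=C\binom n2$.

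It remains to remove the randomization. The conditional distribution function of $X_1$ given $S$ is almost surely continuous. Its value $U$ at $X_1$ is therefore uniform on $(0,1)$ and independent of $S$. Any probability kernel into $\R_+^n$ can be realized as $h(s,U)$ with $h$ measurable \citep[Lemma 3.22]{Kal02}. Apply this to the conditional distribution of $Y'$ given $S=s$, and put $Y=h(S,U)$. Then $(S,Y)$ is distributed as $(S,Y')$, so $Y$ is the required allocation.
\end{proof}

The second lemma is a standard infinite version of the theorem of \cite{FF56} that the maximal flow in a finite network equals the minimal cut.

\begin{lemma}\label{lem:flow}
Let $v_0\in V$ and $\delta>0$. If $\mathrm{cut}(A)\ge\delta$ for every finite $A$ containing $v_0$, then some flow has divergence $\delta$ at $v_0$ and $0$ elsewhere.
\end{lemma}
\begin{proof}
For large $N$, merge all vertices outside $V_N=[n]\times\{0,\dots,N\}$ into a sink and add up their capacities. This finite network carries a flow of value $\delta$ from $v_0$ to the sink. Split the flow from each $v\in V_N$ to the sink among the vertices $w\notin V_N$ in proportion to $c(v,w)$. We obtain a flow $\varphi_N$ on $V$ with the required divergence on $V_N$. A subsequence of $(\varphi_N)$ converges pointwise. The divergences converge as well, because $|\varphi_N|\le c$ and $\sum_wc(v,w)<\infty$.
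\end{proof}

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be independent with regular distributions. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item There is a beneficial allocation.
\item There is a non-negative deterministic allocation such that, for every $i\in[n]$, $Y_i\lest X_i$ and the two distributions differ.
\item $\displaystyle\liminf_{t\to\infty}\frac1t\sum_{i<j}\E[X_i\wedge t]\,\E[X_j\wedge t]>0.$
\end{enumerate}
In {\rm (ii)}, the tail functions of $Y_i$ and $X_i$ can be made to coincide outside a bounded interval.
\end{theorem}
\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{prop:bound}. Assume (iii).

\emph{Step 1: the network.} Let $q_{ik}$ be the numbers $q_k$ associated with $F_i$. For $A\subseteq V$ define $m^A(t)\in\R_+^n$ by
$$m_i^A(t)=\sum_{k:\,(i,k)\in A}q_{ik}(2^k\wedge t),$$
and let $m=m^V$. These functions are continuous, since $\sum_kq_{ik}\le1$. If \eqref{eq:reg} holds for $k\ge k_0\ge1$, then
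$$\E[X_i\wedge t]\le2^{k_0}+\sum_{k\ge k_0}\p(X_i\in I_k)(2^{k+1}\wedge t)\le2^{k_0}+12Km_i(t).$$
As $X_i$ is unbounded, some $q_{ik}$ is positive, so $m_i(t)\ge m_i(1)>0$ for $t\ge1$. Hence $\E[X_i\wedge t]=O(m_i(t))$. Put $Q(a,b)=\sum_{i\ne j}a_ib_j$. By (iii), there are $\gamma,T>0$ with
\begin{equation}\label{eq:gamma}
Q(m(t),m(t))\ge\gamma t\quad\text{for }t\ge T.
\end{equation}

Choose Borel sets $E_i$ such that the restriction of $F_i$ to $E_i$ is its absolutely continuous part. We reallocate only on the event that $X_i\in E_i$ for all $i$, which has positive probability. Conditionally on this event, the losses are independent and have densities. The corresponding capacities satisfy
$$c\big((i,k),(j,l)\big)\ge q_{ik}q_{jl}(2^k\wedge2^l)\ge\frac1t\,q_{ik}(2^k\wedge t)\,q_{jl}(2^l\wedge t),\qquad i\ne j.$$
Summing, we get
\begin{equation}\label{eq:cut}
\mathrm{cut}(A)\ge\frac1tQ\big(m^A(t),m^{V\setminus A}(t)\big)\quad\text{for every }t>0.
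\end{equation}

\emph{Step 2: a uniform bound on cuts.} We use Acz\'el's reverse Cauchy--Schwarz inequality
\begin{equation}\label{eq:aczel}
Q(a,b)^2\ge Q(a,a)Q(b,b),\qquad a,b\in\R_+^n.
\end{equation}
It follows from $Q(a,b)\ge\|a\|_1\|b\|_1-\|a\|_2\|b\|_2\ge0$ and $(xu-yv)^2\ge(x^2-y^2)(u^2-v^2)$.

Choose a finite set $W\subseteq\{(i,k):q_{ik}>0\}$ that contains a vertex $(i,k_i)$ for each $i$. Take it so large that $Q(m^W,m^W)\ge Q(m^{V\setminus W},m^{V\setminus W})$ at $t=T$. This is possible because, as $W$ grows, the left side tends to a positive limit and the right side tends to $0$. Any two vertices of $W$ that belong to different agents are joined by an edge of positive capacity, so $W$ is connected. Let $\delta_0>0$ be the least of these capacities.

Let $A$ be a finite set that meets $W$. If $A$ does not contain $W$, then $\mathrm{cut}(A)\ge\delta_0$. Otherwise put $a=m^A(t)$ and $b=m^{V\setminus A}(t)$. Then $Q(a,a)\ge Q(b,b)$ at $t=T$, and \eqref{eq:gamma} reads
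$$Q(a,a)+2Q(a,b)+Q(b,b)\ge\gamma t,\qquad t\ge T.$$
There are two cases. If $Q(a,a)=Q(b,b)$ for some $t\ge T$, then \eqref{eq:aczel} gives $4Q(a,b)\ge\gamma t$ for this $t$. If not, then by continuity $Q(b,b)<Q(a,a)$ for all $t\ge T$. Since $A$ is finite, $Q(a,a)$ is bounded, and so $4Q(a,b)\ge\gamma t$ for large $t$. In both cases \eqref{eq:cut} gives $\mathrm{cut}(A)\ge\gamma/4$.

\emph{Step 3: the allocation.} Let $\delta=\delta_0\wedge(\gamma/4)$. Apply Lemma \ref{lem:flow} at each of the vertices $(i,k_i)$ and average the $n$ flows. The average has divergence $\delta/n$ at these vertices and $0$ elsewhere. Lemma \ref{lem:alloc} now gives a non-negative deterministic allocation with
$$\p(Y_i>t)=\p(X_i>t)-\eps'\beta_{k_i}(t),\qquad i\in[n],\ t\in\R,$$
for some $\eps'>0$. This proves (ii) and the last assertion.
\end{proof}

For iid losses, condition (iii) does not depend on $n$ and becomes
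$$\liminf_{t\to\infty}\E[X_1\wedge t]/\sqrt t>0.$$

\begin{example}[Power tails]\label{ex:power}
In Theorem \ref{thm:main}, let $\Fb_i(t)\asymp t^{-\alpha_i}$ with $0<\alpha_1\le\dots\le\alpha_n$. Then $\E[X_i\wedge t]$ has order $t^{1-\alpha_i}$, $\log t$ or $1$ according as $\alpha_i<1$, $\alpha_i=1$ or $\alpha_i>1$. Hence a beneficial allocation exists if and only if
$$\alpha_1+\alpha_2\le1.$$
For instance, two agents with Pareto indices $0.2$ and $0.8$ can both gain. They can at the same time strictly reduce the losses of any number of further agents with exponential losses. In contrast, no rule helps a pool of agents with common index $0.6$, however large the pool is.
\end{example}

\begin{example}[A single payer does not suffice]
Let $n=2$ and $\Fb_1(t)=\Fb_2(t)=0.99e^{-t}+0.01(1+t)^{-1/2}$ for $t\ge0$, with independent losses. Theorem \ref{thm:main} gives a beneficial allocation. If one of the agents always pays all of $S$, then, however that agent is selected,
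$$\p(Y_1>2)+\p(Y_2>2)=\p(S>2)\ge0.99^2\cdot3e^{-2}>0.39>2\Fb_1(2).$$
So no rule of that kind is beneficial.
\end{example}

\subsection{The role of regularity}

Some local assumption is needed in Theorem \ref{thm:main}, as the following variant of the St.~Petersburg game shows.

\begin{proposition}\label{prop:counter}
Let $X_1,X_2$ be iid with $\p(X_1=5^k)=2^{-k}$, $k\in\N$. Then $\E[X_1\wedge t]/\sqrt t\to\infty$, but there is no beneficial allocation.
\end{proposition}
\begin{proof}
The first claim holds because $\Fb_1(t)\asymp t^{-\log2/\log5}$ and $\log2/\log5<1/2$. Write $\max(X_1,X_2)=5^a$ and $\min(X_1,X_2)=5^b$. Consider an allocation with $Y_i\lest X_i$ for $i=1,2$. Put
$$D_k=\#\{i:Y_i>5^k\}-\#\{i:X_i>5^k\},\qquad E=\{\max(Y_1,Y_2)>5^a\},$$
so that $\E[D_k]\le0$. We always have $\max(Y_1,Y_2)\ge S/2>5^{a-1}$. Outside $E$ we also have $\min(Y_1,Y_2)\ge5^b$, and hence $D_k\ge0$ for all $k$. On $E$ we have $D_k\ge\mathbf 1_{\{a=k\}}-\mathbf 1_{\{b>k\}}$. Therefore
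$$\p(E,\,a=k)\le r_k:=\p(E,\,b>k)\le4^{-k}.$$
With $u_k=\sum_{j\ge k}r_j$, this gives $r_{k-1}\le\p(E,\,a\ge k)\le u_k$, that is, $u_{k-1}\le2u_k$. Thus $\p(E)\le u_0\le2^ku_k\to0$. It follows that $D_k=0$ almost surely for all $k$. Taking $k=b$ gives $\min(Y_1,Y_2)=5^b$, so $(Y_1,Y_2)$ is a rearrangement of $(X_1,X_2)$. The sum of the two tail functions is then unchanged, and neither of them can have decreased.
\end{proof}

For regularly varying tails, however, no assumption on densities is needed away from the boundary $\alpha_1+\alpha_2=1$.

\begin{proposition}
Let $X_1,\dots,X_n\ge0$ be independent, and let $\Fb_i$ be regularly varying with index $-\alpha_i$, where $0<\alpha_1\le\dots\le\alpha_n$. A beneficial allocation exists if $\alpha_1+\alpha_2<1$, and does not exist if $\alpha_1+\alpha_2>1$.
\end{proposition}
\begin{proof}
As $\E[X_i\wedge t]=t^{(1-\alpha_i)^++o(1)}$, the second claim follows from Proposition \ref{prop:bound}. For the first, choose $m\in\N$ with $\alpha_1+\alpha_2<m/(m+1)$, and let $J_k=(2^{k/m},2^{(k+1)/m}]$ for integers $k$. The event $\{X_1,X_2\in J_k\}$ has probability $2^{-k(\alpha_1+\alpha_2+o(1))/m}$. For $k\ge k_0$, say, this is at least $w_k:=2^{-k/(m+1)}$. Set $w_k=0$ for $k<k_0$. For each $k$, select by randomization a sub-event of probability $w_k$. On it, let a fair coin decide which of agents 1 and 2 pays $X_1+X_2$. For $t\in J_j$ and $i=1,2$,
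$$\p(Y_i>t)-\p(X_i>t)\le\frac12\sum_{k=j-m}^jw_k-\frac12\sum_{k>j}w_k.$$
Summing the geometric series shows that the right side is at most $0$, and it is negative for $j<k_0$.
\end{proof}

\section{Dependent risks}\label{sec:3}

Proposition \ref{prop:bound} and Lemmas \ref{lem:alloc} and \ref{lem:flow} do not use independence. In particular, Theorem \ref{thm:main} remains true if the marginal distributions are regular and absolutely continuous and the copula density is bounded away from $0$ and $\infty$. Indeed, $\kappa$ and the capacities then change by bounded factors. Stronger dependence moves the threshold.

\begin{proposition}\label{prop:dep}
Suppose that $(X_1,\dots,X_n)$ has a density, and that for some $c_0>0$ we have $p_{12}(x,y)\ge c_0(x+y)^{-3}$ for all large $x,y$ with $1/4\le x/y\le4$. Then there is a non-negative deterministic beneficial allocation.
\end{proposition}
\begin{proof}
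For large $k$, every edge of the infinite path $(1,k),(2,k),(1,k+1),(2,k+1),\dots$ has capacity at least $c_0/216$. Send this amount along the path and apply Lemma \ref{lem:alloc}.
\end{proof}

\begin{example}[Pareto--Clayton model]
Let $\p(X_1>x_1,\dots,X_n>x_n)=(1+x_1+\dots+x_n)^{-\alpha}$ on $\R_+^n$. Then $p_{12}(x,y)=\alpha(\alpha+1)(1+x+y)^{-\alpha-2}$, and the means are finite for $\alpha>1$. So a beneficial allocation exists if and only if $\alpha\le1$. This is the same range in which \cite{CHWZ25} proved \eqref{SD} for this model. Throughout that range, linear sharing is harmful while a nonlinear rule is beneficial.
\end{example}

\begin{example}[Gaussian copula]
Let $n=2$ and $\Fb_i(t)=(1+t)^{-\alpha}$, and let the copula be Gaussian with correlation $\rho\in[0,1)$. Then the threshold is $\alpha=(1+\rho)/2$. In terms of the normal scores $z_1,z_2$, the copula density is
$$(1-\rho^2)^{-1/2}\exp\left\{\frac{2\rho z_1z_2-\rho^2(z_1^2+z_2^2)}{2(1-\rho^2)}\right\}.$$
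For $x\asymp y\asymp t$ we have $z_i^2\sim2\alpha\log t$, so $p_{12}(x,y)=t^{-2-2\alpha/(1+\rho)+o(1)}$. Hence Proposition \ref{prop:dep} applies if $\alpha<(1+\rho)/2$. In the other direction, the hypercontractive inequality of \cite{Nel73} gives
$$\E[(X_1\wedge t)(X_2\wedge t)]\le\big(\E[(X_1\wedge t)^{1+\rho}]\big)^{2/(1+\rho)}=t^{2(1-\alpha/(1+\rho))^++o(1)}.$$
If $\alpha>(1+\rho)/2$, this is $o(t)$, and Proposition \ref{prop:bound} excludes beneficial allocations.
\end{example}

\section{Linear combinations}\label{sec:4}

In this section $X,X_1,X_2,\dots$ are iid \emph{real-valued} random variables with distribution $F$. We say that $F$ satisfies \eqref{SD} or \eqref{SD*} if the relation holds for every $n$. This is equivalent to the case $n=2$, because $\lest$ is preserved by adding independent terms.

A distribution $H$ with essential infimum $0$ is \emph{inverted concave}, written $H\in\cH$, if $\Hb(1/t)$ is concave in $t>0$. It is \emph{inverted subadditive}, written $H\in\cH^*$, if this function is subadditive. Every $H\in\cH$ satisfies \eqref{SD} \citep[Theorem 1]{CHSZ25}, and every $H\in\cH^*$ satisfies \eqref{SD*} (\citealp{ALO25}; see also \citealp[Theorem 2]{CHSZ25}).

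\subsection{Necessity of inverted concavity}

Write $G(t)=\Fb(1/t)$ and $L(x)=x\Fb(x)$, so that $G(t)/t=L(1/t)$. For $s_1,\dots,s_m\in(0,s]$ and $\delta\in(0,1)$,
\begin{equation}\label{eq:upper}
\p\Big(\sum_{i=1}^ms_iX_i>1\Big)\le\sum_{i=1}^mG\Big(\frac{s_i}{1-\delta}\Big)+m^2G\Big(\frac{ms}{\delta}\Big)^2.
\end{equation}
Indeed, if the sum exceeds $1$ and no term exceeds $1-\delta$, then two terms exceed $\delta/m$. For an arbitrary $F$ the last term in \eqref{eq:upper} need not be negligible. The key step is to show that \eqref{SD*} itself makes it so.

\begin{lemma}\label{lem:L}
Let $F$ be non-degenerate and satisfy \eqref{SD*}.
\begin{enumerate}[{\rm (a)}]
\item There is $x_1>0$ such that $L(y)\ge L(x)/3>0$ for $y\ge x\ge x_1$. Consequently, for fixed $m$ and $\delta$, the last term of \eqref{eq:upper} is $o(G(s))$ as $s\downarrow0$.
\item For each $\eps\in(0,1)$ there are $K\ge1$ and $x_\eps>0$ such that $L(y)\ge(1-\eps)L(x)$ whenever $x\ge x_\eps$ and $y\ge Kx$.
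\end{enumerate}
\end{lemma}
\begin{proof}
Choose $d$ with $0<F(d)<1$ and let $Z_i=(X_i-d)^+$. By \eqref{SD*} and convexity, $Z_1\lest(Z_1+Z_2)/2$. For $x>0$ put $M(x)=\E[Z_1\wedge x]$ and
$$A(x)=\E\Big[\frac{Z_1+Z_2}2\wedge x\Big]-M(x)=\int_0^x\Big(\p\Big(\frac{Z_1+Z_2}2>s\Big)-\p(Z_1>s)\Big)\dd s.$$
The function $A$ is increasing. It is positive for all small $x$, and hence for all $x>0$, because the concavity inequality for $z\mapsto z\wedge x$ is strict on $\{Z_1=0,\,Z_2>x\}$. Applying \eqref{eq:basic} to $Z_1/2$ and $Z_2/2$ gives
\begin{equation}\label{eq:A}
0\le M(2x)-M(x)-A(x)\le\frac{M(2x)^2}{4x}\le\frac{M(x)^2}{x}.
\end{equation}
In particular $0<A(x)/x\le\p(Z_1>x)\to0$. Since $M(2x)/x\to0$, \eqref{eq:A} also gives $M(2x)\le1.2(M(x)+A(x))$ for large $x$. Using $A(2x)\ge A(x)$, we find that the locally bounded function $r(x)=M(x)/\sqrt{xA(x)}$ satisfies
$$r(2x)\le\frac{1.2}{\sqrt2}\Big(r(x)+\sqrt{A(x)/x}\Big)\quad\text{for large }x.$$
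As $1.2<\sqrt2$, it follows that $r(x)\to0$. Hence $M(2x)-M(x)\sim A(x)$, by \eqref{eq:A}.

Let $B(x)=\int_x^{2x}\Fb(s)\dd s$. For large $x$, it differs from $M(2x)-M(x)=\int_{x+d}^{2x+d}\Fb(s)\dd s$ by at most
$$2|d|\,\p(Z_1>x/2)\le\frac{8|d|}{x}\big(M(x/2)-M(x/4)\big)=O(A(x)/x).$$
So $B\sim A$, where $A$ is positive and increasing. For large $x$ and $y\ge x$ we obtain $L(y)\ge B(y)\ge\frac23B(x/2)\ge L(x)/3$. In particular $G(Cs)\le3CG(s)$ for fixed $C\ge1$ and small $s$. This proves (a).

For (b), fix $m\ge2$ and use \eqref{SD*} and \eqref{eq:upper} with $s_i=1/(mx)$ and $\delta=1/m$. We get $m\Fb((m-1)x)\ge(1-o(1))\Fb(x)$. Fix $N\in\N$ and let $\lambda=N/(N+3)$. Taking $m=\lceil s\rceil+1$ shows that, for all large $x$,
$$L(sx)\ge\lambda L(x)\quad\text{for all }s\in[N,2N].$$
Since $B(x)=\int_x^{2x}L(u)\,\mathrm du/u$, for large $x$ and $y\ge2N^2x$ we have
$$L(y)\log2\ge\lambda B\Big(\frac y{2N}\Big)\ge\lambda^2B(Nx)\ge\lambda^3L(x)\log2,$$
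where the middle inequality uses $B\sim A$. Choose $N$ with $\lambda^3\ge1-\eps$.
\end{proof}

\begin{theorem}\label{thm:tail}
Let $F$ be a non-degenerate distribution on $\R$.
\begin{enumerate}[{\rm (i)}]
\item If $F$ satisfies \eqref{SD*}, then $c_+=\lim_{x\to\infty}x\Fb(x)$ exists and lies in $(0,\infty]$.
\item If $F$ satisfies \eqref{SD*}, then there is $H\in\cH^*$ such that, for each $\eps\in(0,1)$ and all large $x$,
$$\Hb(x)\le\Fb(x)\le(1+\eps)\Hb((1-\eps)x).$$
\item If $F$ satisfies \eqref{SD}, then there is $H\in\cH$ such that $\Fb(x)\sim\Hb(x)$ as $x\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Lemma \ref{lem:L} gives $\liminf L>0$ and $\liminf L\ge(1-\eps)\limsup L$ for every $\eps\in(0,1)$.

For the other parts we use the following observation. Let $g:(0,\infty)\to[0,1]$ be increasing and subadditive, with $g(0+)=0$. Then $g$ is continuous, and
\begin{equation}\label{eq:H}
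\Hb(x)=\frac{g(1/x)}{1+g(1/x)},\qquad x>0,
\end{equation}
defines $H\in\cH^*$ with $\Hb(x)\sim g(1/x)$. If $g$ is concave, then $H\in\cH$.

(ii) Let $g(t)$ be the infimum of $\sum_iG(t_i)$ over all decompositions $t=\sum_it_i$ into finitely many positive parts. Then $g$ is increasing and subadditive, and $g\le G$. Fix $\eps$, take $K$ and $x_\eps$ from Lemma \ref{lem:L}, and let $t\le1/x_\eps$.

Given a decomposition of $t$, let $r$ be the total of the parts not exceeding $\eps t/K$. If $r<\eps t$, delete these parts. If $r\ge\eps t$, merge them into one part; in this case each of them satisfies $G(t_i)/t_i\ge(1-\eps)G(r)/r$. We are left with parts $s_1,\dots,s_m$ such that
$$m\le K/\eps,\qquad\sum_is_i\ge(1-\eps)t,\qquad(1-\eps)\sum_iG(s_i)\le\sum_iG(t_i).$$
Apply \eqref{SD*} and \eqref{eq:upper} to the weights $(1-\eps)s_i$ with $\delta=\eps$ and $s=t$. This gives $G((1-\eps)^2t)\le\sum_iG(s_i)+o(G(t))$ as $t\downarrow0$, uniformly over decompositions. By Lemma \ref{lem:L}(a), the error is $o(G((1-\eps)^2t))$. Hence $g(t)\ge(1-\eps-o(1))G((1-\eps)^2t)$. As $\eps$ is arbitrary, \eqref{eq:H} gives the required $H$.

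(iii) If $c_+<\infty$, take $\Hb(x)=c_+/(c_++x)$. Assume $c_+=\infty$, and let $g$ be the least concave majorant of $G$ on $(0,\infty)$. It takes values in $[0,1]$ and is therefore increasing and subadditive. Also $g(0+)=0$, because $G(t)\le G(s)+t/s$ for all $s,t>0$. By \eqref{eq:H}, it suffices to show that every sequence $t_k\downarrow0$ has a subsequence along which $g(t_k)/G(t_k)\to1$.

Put $G_k(u)=G(t_ku)/G(t_k)$. By Lemma \ref{lem:L}(a) and Helly's selection theorem, we may assume that $G_k$ converges pointwise to a finite increasing function $h$ with $h(1)=1$. Let $s,u>0$, $w=(s+u)/2$ and $\delta\in(0,1)$. Consider the two disjoint events on which one of $t_ksX_1$ and $t_kuX_2$ exceeds $1+\delta$ while the other has absolute value at most $\delta$. With \eqref{SD} and \eqref{eq:upper}, they give
\begin{align*}
(1-o(1))\Big(G\Big(\frac{t_ks}{1+\delta}\Big)+G\Big(\frac{t_ku}{1+\delta}\Big)\Big)&\le\p(t_ksX_1+t_kuX_2>1)\\
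&\le\p(t_kwX_1+t_kwX_2>1)\le2G\Big(\frac{t_kw}{1-\delta}\Big)+o(G(t_k)).
\end{align*}
Divide by $G(t_k)$, and let $k\to\infty$ and then $\delta\downarrow0$. We obtain $h(s-)+h(u-)\le2h(w+)$. Replacing $s,u$ by $s+z,u+z$ and letting $z\downarrow0$ shows that $u\mapsto h(u+)$ is midpoint concave. Being monotone, it is concave, so it is continuous and equal to $h$. As the $G_k$ are monotone, they converge to $h$ uniformly on compact subsets of $(0,\infty)$.

Let $a+bu$ be a supporting line of $h$ at $u=1$, so that $a,b\ge0$ and $a+b=1$. Fix $\eps\in(0,1)$ and take $K$ and $x_\eps$ from Lemma \ref{lem:L}. For large $k$ we bound $G_k$ on three ranges.
\begin{itemize}
\item If $u\le K/\eps$, then $G_k(u)\le a+bu+2\eps$. This follows from uniform convergence for $u\ge\eps$ and from monotonicity for $u<\eps$.
\item If $u>K/\eps$ and $t_ku\le1/x_\eps$, then Lemma \ref{lem:L}(b), with $x=1/(t_ku)$ and $y=\eps/t_k$, gives $G_k(u)/u\le\eps G_k(1/\eps)/(1-\eps)\le(b+3\eps)/(1-\eps)$.
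\item If $t_ku>1/x_\eps$, then $G_k(u)/u\le x_\eps t_k/G(t_k)\le\eps$, since $c_+=\infty$.
\end{itemize}
Thus $G_k(u)\le a+2\eps+(b+3\eps)u/(1-\eps)$ for all $u>0$. This affine function also dominates the least concave majorant of $G_k$. Evaluating at $u=1$ gives $1\le g(t_k)/G(t_k)\le(1+5\eps)/(1-\eps)$ for large $k$, as needed.
\end{proof}

Since every member of $\cH$ satisfies \eqref{SD}, part (iii) determines the possible right tails up to asymptotic equivalence. Part (i) shows that an infinite mean is far from enough. No distribution with $\Fb(x)\sim1/(x\log x)$ or $\Fb(x)\sim(2+\sin\log x)/x$ satisfies even \eqref{SD*}, whatever its shape elsewhere.

\begin{remark}\label{rem:sharp}
Asymptotic equivalence cannot be improved to equality for large $x$. The sum of two independent losses with tail function $1/(1+x)$ satisfies \eqref{SD}, because each summand does. Its tail function is
$$\Fb(x)=\frac2{2+x}+\frac{2\log(1+x)}{(2+x)^2}.$$
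So $x\Fb(x)$ tends to $2$ strictly from above, and this remains true after any shift. For $H\in\cH^*$, however, $x\Hb(x)\le mx\Hb(mx)$ for all $m\in\N$, so $x\Hb(x)$ never exceeds its limit.
\end{remark}

\subsection{The size of the diversification penalty}

For stable distributions with index $1$, a convex combination is shifted by a multiple of the entropy of its weights \citep[see][Section 4]{CHSZ25}. Entropy also appears in the pooling of St.~Petersburg games \citep{CS06}. In integrated form, the same law holds for every distribution that satisfies \eqref{SD*} and has $c_+<\infty$.

\begin{theorem}\label{thm:entropy}
Let $F$ be non-degenerate and satisfy \eqref{SD*}, with $c_+<\infty$. Then $c_-=\lim_{x\to\infty}xF(-x)$ exists, and for all positive $\theta_1,\dots,\theta_n$ with sum $1$,
\begin{equation}\label{eq:entropy}
\int_\R\Big(\p\Big(\sum_{i=1}^n\theta_iX_i>s\Big)-\p(X>s)\Big)\dd s=(c_+-c_-)\sum_{i=1}^n\theta_i\log\frac1{\theta_i}.
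\end{equation}
Moreover, $c_-\le c_+$, with equality if and only if $F$ is a Cauchy distribution with some location and scale.
\end{theorem}
\begin{proof}
For $x>0$ let $\psi(z)=\max(-x,z\wedge x)$. Then
$$|\psi(u+v)-\psi(u)-\psi(v)|\le6|\psi(u)\psi(v)|/x.$$
Indeed, the left side is $0$ if $|u|,|v|\le x/2$, and it is always at most $3(|\psi(u)|\wedge|\psi(v)|)$. Since $|\psi|$ is subadditive, induction gives $|\psi(\sum_iz_i)-\sum_i\psi(z_i)|\le(6/x)\sum_{i<j}|\psi(z_i)\psi(z_j)|$. Let $D\ge0$ be the integrand in \eqref{eq:entropy}, and let $N(x)=\E[|X|\wedge x]$. We obtain
\begin{equation}\label{eq:D}
\begin{aligned}
\int_{-x}^xD(s)\dd s&=\E\Big[\psi\Big(\sum_i\theta_iX_i\Big)\Big]-\E[\psi(X)]\\
&=\sum_i\theta_i\int_x^{x/\theta_i}\big(\Fb(s)-F(-s)\big)\dd s+O\Big(\frac{N(x)^2}x\Big).
\end{aligned}
\end{equation}
With weights $(1/2,1/2)$, this yields $\int_x^{2x}F(-s)\dd s=O(1)+O(N(x)^2/x)$. As $N(x)/x\to0$, we get $N(2x)\le1.1N(x)+O(1)$, and hence $N(x)=O(x^{1/4})$. So the error in \eqref{eq:D} tends to $0$, and $\int_x^{2x}F(-s)\dd s$ is bounded.

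Next take $m$ equal weights. The left side of \eqref{eq:D} is increasing in $x$, so $\int_x^{mx}F(-s)\dd s$ has a finite limit $\ell(m)$. The function $\ell$ is increasing on $\N$ and satisfies $\ell(mm')=\ell(m)+\ell(m')$. Comparing powers of $m$ with powers of $2$ gives $\ell(m)=c_-\log m$ for some $c_-\ge0$. Now
$$xF(-(m+1)x)\le\int_{mx}^{(m+1)x}F(-s)\dd s\le xF(-mx),$$
and the middle term tends to $c_-\log(1+1/m)$. As $m$ is arbitrary, $xF(-x)\to c_-$. Letting $x\to\infty$ in \eqref{eq:D} proves \eqref{eq:entropy}, and hence $c_-\le c_+$.

If $c_-=c_+$, then $D$ vanishes for all weights, so every sample mean is distributed as $X$. Thus $F$ is strictly stable with index $1$, that is, Cauchy. Conversely, Cauchy distributions have $c_-=c_+$.
\end{proof}

\section{Concluding remarks}\label{sec:5}

In this paper, we have studied when sharing can change every agent's loss in the same direction in usual stochastic order. For independent losses with regular distributions, Theorem \ref{thm:main} decides whether all agents can gain. For linear sharing, Theorem \ref{thm:tail} shows that the sufficient conditions of \cite{CHSZ25} and \cite{ALO25} are asymptotically necessary in the right tail. Three questions are left open.

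Theorem \ref{thm:tail} classifies right tails, and it does not decide whether a given distribution satisfies \eqref{SD}. No tail condition could, since the body of the distribution also matters \citep{Mul25}. Which left tails are possible when $c_+=\infty$?

By Proposition \ref{prop:counter}, the criterion of Theorem \ref{thm:main} fails for some discrete losses. Is there an explicit criterion for arbitrary marginal distributions and arbitrary dependence?

Finally, the allocation in Theorem \ref{thm:main} is designed to show that a gain exists, and the gain may be small. Proposition \ref{prop:bound} bounds the total gain from above. What is its exact maximum, and which rules attain it?

\end{document}
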